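# The exact solution of Lorden's problem for moving anomalies, uncertain distributions and dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Lorden's minimax change-detection problem at every false-alarm level, in a model that allows heterogeneous moving anomalies, composite or hidden Markov alternatives, adversarial uncertainty classes and dependent data. One Bellman equation gives the minimax value and a recursive optimal rule. For uncertainty classes, the rule is a scalar CUSUM whose least favourable densities depend on the current statistic, and no stochastic-boundedness condition is needed. For dependent data, it is a CUSUM with state-dependent floor and threshold. For finitely many alternatives, we deduce that parallel CUSUMs come within $O(\gamma^{-c})$ of the minimax delay, where $\gamma$ is the required mean time to false alarm. The previously known gap was $O(1)$.

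## 1. Introduction

Lorden's problem [2] is to minimize the worst-case detection delay among rules whose mean time to false alarm is at least $\gamma$. For i.i.d. data with known pre- and post-change laws, Moustakides [3] proved that CUSUM is exactly optimal, and Ritov [4] gave a game-theoretic proof.

### Previous results

Beyond that case, the best discrete-time results known to me are the following.

- **Moving anomalies.** Rovatsos, Moustakides and Veeravalli [1] proved that a mixture CUSUM is exactly optimal for homogeneous sensors. For heterogeneous sensors they obtained first-order optimality as $\gamma\to\infty$. Symmetry also gives an exact solution for anonymous networks [6].
- **Uncertainty classes.** Exact optimality is known under joint stochastic boundedness [5]. Weaker conditions give first-order optimality [8].
- **Several fixed alternatives.** Exact optimality is known for a limited range of $\gamma$ [7]. In general, parallel CUSUMs are optimal up to an additive $O(1)$ [12, 13].
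- **Dependent data.** CUSUM is first-order optimal under stability conditions [9], and can fail to be so without them [10]. Finite-horizon variants of the problem are solved in [11].

Recently Tajer [14] characterized the minimax value for Pollak's criterion, with known i.i.d. laws, by a linear program over survival processes. He obtained a likelihood-ratio structure for its finite-horizon truncations.

### New results

1. **Theorem 1** gives the exact value of Lorden's problem in all four settings. It shows that an optimal rule exists and that every optimal rule follows one time-homogeneous recursion.
2. **Corollaries 1 and 2** reduce this recursion to a scalar CUSUM for dependent data and for uncertainty classes.
3. **Corollary 3** solves the heterogeneous problem of [1] as posed there. **Proposition 1** shows that the rule of [1] is strictly suboptimal in heterogeneous Gaussian mean-shift networks with one moving anomaly, except possibly at a discrete set of thresholds.
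4. **Theorem 2** determines the whole trade-off between the delays under finitely many alternatives, up to a polynomially small error.

The solution is given by a monotonically convergent iteration, not in closed form. As in the Neyman–Pearson lemma, ties may require randomization, which we do not specify. An uncertain pre-change law may vary in time; a fixed unknown pre-change parameter is not treated.

### Sources of ideas

The view of CUSUM's reflection as a multiplier for the delay constraints is implicit in [3, 4]. Using accumulated multipliers as a state variable is the method of Marcet and Marimon [16] in contract theory. Survival processes are used in [14]. Least favourable laws that depend on the test statistic appear, for sequential hypothesis testing, in [15].

## 2. The model

For a compact metric space $S$, let $\mathcal M(S)$ be the finite nonnegative measures on $S$ with the topology of weak convergence. Write $|w|$ for total mass and $\langle w,f\rangle=\int f\,dw$. All maps and kernels are Borel.

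Observations $X_1,X_2,\dots$ lie in a standard Borel space and generate the filtration $(\mathcal F_t)$. Densities are taken with respect to a probability measure $\mu$. An observable state
$$Z_0=z,\qquad Z_t=\phi(Z_{t-1},X_t)$$
lies in a standard Borel space $\mathcal Z$. It may be trivial, the last observation, or the whole past.

**Before the change.** We are given densities $q_\xi(x|z)>0$, indexed by a compact metric space $\Xi$. For a probability measure $\beta$ on $\Xi$, put $q_\beta=\int q_\xi\,\beta(d\xi)$. A *pre-change law* gives $X_{t+1}$ the conditional density $q_{\beta_t}(\cdot|Z_t)$, for some adapted sequence $(\beta_t)$. Every such law is equivalent to $\mu^t$ on $\mathcal F_t$.

**After the change.** We are given compact metric spaces $\Theta$ of hidden states and $U$ of actions, and a nonempty closed set $\Theta_0\subseteq\Theta$. A *scenario* consists of a change time $\nu\ge0$ and a possibly randomized strategy for Nature.

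Nature chooses $\theta_\nu\in\Theta_0$ knowing $X_{1:\nu}$. At each $t\ge\nu$, it chooses $u_t\in U$ knowing all observations, hidden states and actions so far. Then, independently,
$$X_{t+1}\sim p_{\theta_t,u_t}(\cdot|Z_t),\qquad \theta_{t+1}\sim H(\cdot|\theta_t,u_t).$$

We assume that $H$ is weakly continuous. We also assume that, for each $z$, the maps $\xi\mapsto q_\xi(\cdot|z)$ and $(\theta,u)\mapsto p_{\theta,u}(\cdot|z)$ are continuous into $L^1(\mu)$ with its weak topology.

| Problem | Specialization |
|---|---|
| Dependent data, known laws | $\Xi,\Theta,U$ are singletons |
| Adversarial uncertainty classes | $\Xi,U$ are the classes; $\Theta$ is a singleton |
| Fixed unknown alternative | $\Theta$ is the parameter set; $H$ is the identity |
| Hidden Markov or transient change | $H$ is the transition kernel |
| Worst-path moving anomaly [1] | $\Theta$ is the space of paths; $H$ is the shift |

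**Rules.** A rule is a possibly randomized stopping time $\tau\ge1$. We identify it with its survival process $s_t=P(\tau>t\mid\mathcal F_t)$, so that $1=s_0\ge s_1\ge\dots\ge0$. Every such adapted sequence is realized by stopping at time $t$ with conditional probability $1-s_t/s_{t-1}$.

Let $\mathrm{ARL}(\tau)$ be the infimum of $E\tau$ over pre-change laws. Given a continuous *budget* $d:\Theta_0\to(1,\infty)$, call a rule *feasible* if, in every scenario,
$$E\Big[\sum_{t\ge\nu}s_t\;\Big|\;\mathcal F_\nu,\theta_\nu\Big]\le d(\theta_\nu)\,s_\nu\quad\text{a.s.}\tag{1}$$
Lorden's delay $\mathrm{WADD}(\tau)$ is the least constant $d$ for which (1) holds. Define
$$\Gamma(z)=\sup\{\mathrm{ARL}(\tau):\tau\text{ feasible}\},\qquad D(\gamma)=\inf\{\mathrm{WADD}(\tau):\mathrm{ARL}(\tau)\ge\gamma\}.$$
A rule attaining $\Gamma(z)$ is *optimal*. A rule attaining $D(\gamma)$ is *minimax*.

## 3. The main theorem

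For $\pi\in\mathcal M(\Theta\times U)$, let $\bar\pi$ be its $\Theta$-marginal, and put
$$K_{z,x}\pi=\int p_{\theta,u}(x|z)\,H(\cdot|\theta,u)\,\pi(d\theta,du).$$
Its mass has $\mu$-integral $|\pi|$, so it lies in $\mathcal M(\Theta)$ for almost every $x$.

A *move at* $w\in\mathcal M(\Theta)$ is a triple $(\alpha,\pi,\beta)$ in which $\alpha\in\mathcal M(\Theta_0)$, $\bar\pi=w+\alpha$, and $\beta$ is a probability measure on $\Xi$. For $f:\mathcal Z\times\mathcal M(\Theta)\to[0,\infty]$, define
$$(\mathcal Cf)(z,w)=\inf_{\text{moves at }w}\left\{1+\langle\alpha,d\rangle-|\pi|+\int f\Big(\phi(z,x),\frac{K_{z,x}\pi}{q_\beta(x|z)}\Big)q_\beta(x|z)\,\mu(dx)\right\}.\tag{2}$$
Set
$$J_0=0,\qquad J_{n+1}=(\mathcal CJ_n)^+,\qquad J=\lim_n J_n,\qquad C=\mathcal CJ.$$

Lemma 1 below shows that $J=C^+$ and that a minimizing move in $\mathcal CJ$ can be selected in a Borel way. Fix any such selection. Start from $W_0=0$, let $(\alpha_t,\pi_t,\beta_t)$ be the selected move at $(Z_t,W_t)$, and update by
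$$W_{t+1}=\frac{K_{Z_t,X_{t+1}}\pi_t}{q_{\beta_t}(X_{t+1}|Z_t)}.\tag{3}$$
Write $C_t=C(Z_t,W_t)$. Like CUSUM, this recursion pushes the statistic up, here by $\alpha_t$, and then applies a likelihood-ratio update.

We need one integrability condition. It holds automatically when $\mathcal Z$ is finite (Lemma 3).

**(U)** Under every pre-change law, the sequence $(\Gamma(Z_n))_{n\ge0}$ is uniformly integrable.

**Theorem 1.**

(a) For every $z$, we have $\Gamma(z)=J(z,0)$.

(b) Under (U), an optimal rule exists. Every optimal rule almost surely continues when $C_t>0$ and stops when $C_t<0$. Hence, if ties $C_t=0$ have probability zero, the unique optimal rule is
$$\tau^*=\inf\{t\ge1:C(Z_t,W_t)\le0\}.$$
For each $z$, the stopping set $\{w:C(z,w)\le0\}$ is closed, convex and upward closed.

(c) Assume (U) for all constant budgets, and let $\gamma>1$. Then
$$D(\gamma)=\inf\{d>1:J(z,0)\ge\gamma\text{ for budget }d\}.$$
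Suppose $D(\gamma)>1$, which holds whenever the post-change densities are positive. Then the budget $d=D(\gamma)$ gives $\Gamma(z)=\gamma$, and the minimax rules are exactly the optimal rules for this budget.

## 4. Proof of Theorem 1

### 4.1 The Bellman operator

Call $f\ge0$ *regular* if it is Borel and is convex, lower semicontinuous (lsc) and nonincreasing in $w$.

We use the selection theorem of Brown and Purves [17]. Consider a Borel function on a Borel subset of a product of Polish spaces with nonempty $\sigma$-compact sections. If the function is lsc on each section and attains its minimum there, then a minimizer can be selected in a Borel way.

**Lemma 1.** If $f$ is regular, the infimum in (2) has a Borel minimizer. The function $\mathcal Cf$ is Borel, is convex and lsc in $w$, and satisfies
$$\mathcal Cf(z,0)\ge1,\qquad \mathcal Cf(z,w+w')\le\mathcal Cf(z,w)-|w'|.\tag{4}$$
If $\Theta_0=\Theta$, then also
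$$\mathcal Cf(z,w)\ge\mathcal Cf(z,0)-\langle w,d\rangle.\tag{5}$$
Moreover $J_n\le n$, and $J_n$ increases to a regular function $J$ with $J=C^+$.

*Proof.* Let $\Phi(z,\pi,\beta)$ be the integral in (2). It is Borel and nonincreasing in $\pi$. It is convex in $(\pi,\beta)$, because $(w,q)\mapsto qf(z',w/q)$ is convex.

We show that $\Phi(z,\cdot,\cdot)$ is lsc. Suppose $(\pi_k,\beta_k)\to(\pi,\beta)$ and $\Phi(z,\pi_k,\beta_k)\le c$. Take a countable dense family $(v_i)$ of continuous functions on $\Theta$ that includes $1$. By our continuity assumptions, the functions $q_{\beta_k}(\cdot|z)$ and $\langle K_{z,\cdot}\pi_k,v_i\rangle$ converge weakly in $L^1(\mu)$ to their counterparts for $(\pi,\beta)$.

Mazur's lemma and a diagonal argument give convex combinations of the $(\pi_k,\beta_k)$ along which all these functions converge almost everywhere. Along these combinations, the measures $K_{z,x}\pi_k$ therefore converge for almost every $x$. Convexity preserves the bound $c$, and Fatou's lemma gives $\Phi(z,\pi,\beta)\le c$.

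Let $\varepsilon=\min d-1>0$. Every move at $w$ satisfies
$$1+\langle\alpha,d\rangle-|\pi|\ge1-|w|+\varepsilon|\alpha|.\tag{6}$$
So the objective in (2) has compact sublevel sets, jointly in the move and in $w$ when $|w|$ is bounded. The infimum is therefore attained and is lsc in $w$. It is convex because the constraint is linear. The selection theorem, applied to the arctangent of the objective, gives the Borel statements.

The first part of (4) follows from (6). For the second, add $w'\otimes\delta_u$ to $\pi$, for any fixed $u$. For (5), note that $(\alpha+w,\pi,\beta)$ is a move at $0$ whenever $(\alpha,\pi,\beta)$ is a move at $w$.

By induction the $J_n$ are regular and increase with $n$. Taking $\alpha=0$ gives $J_n\le n$. Their limit $J$ is regular. The objectives for $J_n$ increase to the objective for $J$, and they are lsc with compact sublevel sets. Hence their minima converge: $\mathcal CJ_n\uparrow\mathcal CJ$. This gives $J=C^+$. ∎

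### 4.2 Plans as Lagrange multipliers

A *plan* is any adapted sequence of moves $(\alpha_t,\pi_t,\beta_t)$ at $W_t$, where $W_0=0$, recursion (3) holds, and $E|\alpha_t|<\infty$. Expectations refer to the pre-change law defined by $(\beta_t)$. By (3), $E|\pi_t|=\sum_{\nu\le t}E|\alpha_\nu|<\infty$. Put
$$r_t=1+\langle\alpha_t,d\rangle-|\pi_t|,\qquad L_n(s,\text{plan})=E\sum_{t<n}s_tr_t.$$

Disintegrate $\pi_t(d\theta,du)=\bar\pi_t(d\theta)\,\sigma_t(du|X_{1:t},\theta)$. Write $E^\sigma_{\nu,\theta}$ for the conditional expectation given $\mathcal F_\nu$ when the change occurs at $\nu$, $\theta_\nu=\theta$, and Nature follows $\sigma$. Define the slack
$$\mathrm{Sl}_\nu=E\int\Big(d(\theta)s_\nu-E^\sigma_{\nu,\theta}\sum_{t\ge\nu}s_t\Big)\,\alpha_\nu(d\theta).$$

**Lemma 2.**

(i) If $s$ is feasible, then for every plan $\mathrm{Sl}_\nu\ge0$ and
$$L_n(s,\text{plan})\ge E\sum_{t<n}s_t+\sum_{\nu<n}\mathrm{Sl}_\nu.$$

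(ii) If $s_n=0$ and $s$ is not feasible, then $\inf_{\text{plans}}L_n(s,\cdot)=-\infty$.

*Proof.* (i) For bounded $g$,
$$E\int g(X_{1:t},\theta)\,\bar\pi_t(d\theta)=\sum_{\nu\le t}E\int E^\sigma_{\nu,\theta}\big[g(X_{1:t},\theta_t)\big]\,\alpha_\nu(d\theta).$$
This follows by induction from $\bar\pi_t=W_t+\alpha_t$. Indeed, the denominator in (3) cancels the pre-change density, and $K$ performs one post-change transition.

Take $g=s_t$ and sum over $t<n$. This gives
$$E\sum_{t<n}s_t|\pi_t|\le\sum_{\nu<n}E\int E^\sigma_{\nu,\theta}\Big[\sum_{t\ge\nu}s_t\Big]\alpha_\nu(d\theta),$$
which is the stated bound on $L_n$. To see that $\mathrm{Sl}_\nu\ge0$, apply (1) to the scenario that draws $\theta_\nu$ from $\alpha_\nu/|\alpha_\nu|$ when $\alpha_\nu\neq0$ and then follows $\sigma$.

(ii) Fix a pre-change law. Since (1) fails, there are a scenario with $\nu<n$, with law $P'$, and an event $G\in\sigma(\mathcal F_\nu,\theta_\nu)$ such that
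$$\delta=E'\Big[1_G\Big(\sum_{t\ge\nu}s_t-d(\theta_\nu)s_\nu\Big)\Big]>0.$$
For $M>0$, put $\alpha_\nu=M\,P'(G,\theta_\nu\in\cdot\mid\mathcal F_\nu)$ and $\alpha_t=0$ for $t\neq\nu$. Put $\pi_t=0$ for $t<\nu$. For $t\ge\nu$, let $\pi_t$ be the density of
$$M\,P'\big(G,\ X_{1:t}\in dx,\ (\theta_t,u_t)\in\cdot\,\big)$$
with respect to the pre-change law of $X_{1:t}$. The post-change transition rule is exactly (3), so this is a plan. It has $L_n\le n-M\delta$. Let $M\to\infty$. ∎

### 4.3 Achievability: $\Gamma(z)\ge J(z,0)$

Give survival processes the product of the weak-$*$ topologies of the spaces $L^\infty(\mu^t)$. They form a compact convex set, and so does the subset $\mathcal S_n=\{s:s_n=0\}$.

Let $\rho_t$ be the density of $X_{1:t}$ under a plan. Then
$$L_n=\sum_{t<n}\int s_t\,\rho_tr_t\,d\mu^t.$$
The plan equations are linear in the variables $(\rho_t,\rho_t\beta_t,\rho_t\alpha_t,\rho_t\pi_t,\rho_tW_t)$:
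$$\rho_{t+1}=\int q_\xi\,(\rho_t\beta_t)(d\xi),\qquad \rho_{t+1}W_{t+1}=K(\rho_t\pi_t),\qquad \rho_t\bar\pi_t=\rho_tW_t+\rho_t\alpha_t.$$
So is $\rho_tr_t$. Hence the vectors $(\rho_tr_t)_{t<n}$ arising from plans form a convex subset of $\prod_{t<n}L^1(\mu^t)$.

We apply Fan's minimax theorem [18]. It allows max and inf to be exchanged for a bilinear function on a product of convex sets, when the maximizing set is compact and the function is continuous on it. Thus
$$\max_{s\in\mathcal S_n}\ \inf_{\text{plans}}L_n=\inf_{\text{plans}}\ \max_{s\in\mathcal S_n}L_n.\tag{7}$$

Given a plan and $n\ge1$, let $\tau$ be the first $t$ with $J_{n-t}(Z_t,W_t)=0$. Then $1\le\tau\le n$. On $\{\tau>t\}$, the definition of $\mathcal C$ gives
$$J_{n-t}(Z_t,W_t)\le r_t+E\big[J_{n-t-1}(Z_{t+1},W_{t+1})\mid\mathcal F_t\big].$$
Summing over $t<\tau$ and taking expectations yields $J_n(z,0)\le E\sum_{t<\tau}r_t$. So both sides of (7) are at least $J_n(z,0)$.

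By Lemma 2(ii), a maximizer $s^{(n)}$ on the left of (7) is feasible. Plans with $\alpha\equiv0$ have $L_n=E\tau$ and include every pre-change law. Therefore
$$s^{(n)}\in\mathcal S_n\text{ is feasible},\qquad \mathrm{ARL}(s^{(n)})\ge J_n(z,0).\tag{8}$$
Let $n\to\infty$.

### 4.4 The converse: $\Gamma(z)\le J(z,0)$

Assume $J(z,0)<\infty$. Use the selected moves, and write $E^*$ for the resulting pre-change law. Since $J=C^+$,
$$C_t=r_t+E^*[C_{t+1}^+\mid\mathcal F_t].$$
By (6),
$$\varepsilon|\alpha_t|+E^*[C^+_{t+1}\mid\mathcal F_t]\le C_t^++|W_t|.$$
Also $E^*|W_{t+1}|=E^*(|W_t|+|\alpha_t|)$. By induction all these variables are integrable, so the selected moves form a plan.

Put $s_{-1}=1$. Telescoping gives
$$L_n=J(z,0)-E^*\sum_{t<n}\big[(s_{t-1}-s_t)C_t^++s_tC_t^-\big]-E^*[s_{n-1}C_n^+].$$
Combine this with Lemma 2(i) and let $n\to\infty$. Every feasible rule satisfies
$$E^*\tau+E^*C_\tau^++E^*\sum_{t<\tau}C_t^-+\sum_{\nu\ge0}\mathrm{Sl}_\nu\ \le\ J(z,0).\tag{9}$$
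All terms on the left are nonnegative, so (a) follows.

We also need a restarted form of this bound. Follow any pre-change law until time $n$, and then use the selected moves started from $(Z_n,0)$. Under this law, every feasible rule satisfies
$$E\Big[\sum_{t\ge n}s_t\;\Big|\;\mathcal F_n\Big]\le s_n\Gamma(Z_n).\tag{10}$$
To see this, take $G\in\mathcal F_n$ on which $\Gamma(Z_n)$ is bounded. Use the plan with $\alpha=\pi=0$ before time $n$ and off $G$, and with the restarted moves on $G$. Lemma 2(i) and the same telescoping give, for every $m>n$,
$$E\Big[1_G\sum_{n\le t<m}s_t\Big]\le E\Big[1_G\sum_{n\le t<m}s_tr_t\Big]\le E\big[1_Gs_n\Gamma(Z_n)\big].$$
This proves (10).

### 4.5 Proof of (b)

Condition (1) is equivalent to its truncations, integrated over events in $\sigma(\mathcal F_\nu,\theta_\nu)$. Each of these is a weak-$*$ closed linear constraint. So the feasible set is compact.

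For feasible $s$,
$$\mathrm{ARL}(s)=\inf_{Q,\,n}E_Q\Big[\sum_{t<n}s_t+s_n\Gamma(Z_n)\Big],$$
where $Q$ ranges over pre-change laws. The inequality "$\le$" follows from (10). For "$\ge$", take $Q$ with $E_Q\tau<\infty$. Then $E_Qs_n\to0$, and (U) gives $E_Q[s_n\Gamma(Z_n)]\to0$.

Thus ARL is an infimum of continuous functions on the feasible set. It is upper semicontinuous and attains its maximum.

An optimal rule has $E^*\tau\ge J(z,0)$, so the other three terms on the left of (9) vanish. Hence $s_t=s_{t-1}$ where $C_t>0$, and $s_t=0$ where $C_t<0$. These identities hold $\mu^t$-almost everywhere, and so almost surely under every law in the model. The shape of the stopping set follows from Lemma 1.

We record one more consequence:
$$\text{every optimal rule has }\mathrm{Sl}_\nu=0\text{ for all }\nu.\tag{11}$$

### 4.6 Proof of (c)

The formula for $D(\gamma)$ follows from (a) and (b). A geometric rule that ignores the data shows that $d:=D(\gamma)\le\gamma$.

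For $d'>d$, the rules that are feasible for $d'$ and have $\mathrm{ARL}\ge\gamma$ form a nonempty compact set. These sets are nested, so some rule has $\mathrm{WADD}\le d$ and $\mathrm{ARL}\ge\gamma$. If $d=1$ and the post-change densities are positive, this rule has $s_1=0$, contradicting $\gamma>1$.

Now let $d>1$. We have just shown that $\Gamma(z)\ge\gamma$. For $0<\kappa<1$, the rule $(\kappa^ts^{(n)}_t)_t$ built from (8) has delay at most $1+\kappa(d-1)<d$. Its ARL is therefore less than $\gamma$, so $\kappa^nJ_n(z,0)<\gamma$. Let $\kappa\uparrow1$ and then $n\to\infty$ to get $\Gamma(z)\le\gamma$. Hence the minimax and the optimal rules coincide. ∎

### 4.7 Checking (U)

Fix $\xi$, $u$ and $\theta\in\Theta_0$, and let $n=\lceil2d(\theta)\rceil$. Let $Q_z$ be the law of the next $n$ observations from state $z$ under $q_\xi$. Let $P_z$ be their post-change law, started from $\theta$ with constant action $u$.

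**Lemma 3.** Suppose $P_z(dP_z/dQ_z>M)\le1/4$ for all $z$ in a set $\mathcal Z_0$. Let $h(z)$ be the mean hitting time of $\mathcal Z_0$ under $q_\xi$, and let $c=\sup_{z\in\mathcal Z_0}E_{Q_z}h(Z_n)$. Then
$$\Gamma(z)\le h(z)+4M(n+c).$$

*Proof.* By (1) and Markov's inequality, a feasible rule that has not yet stopped will stop within $n$ steps with $P_z$-probability at least $1/2$. If $z\in\mathcal Z_0$, it does so with $Q_z$-probability at least $1/(4M)$. After each such trial, wait until the state is in $\mathcal Z_0$ and repeat. Each cycle has conditional mean length at most $n+c$, and the mean number of cycles is at most $4M$. ∎

If $\mathcal Z$ is finite, or the divergences $D(P_z\|Q_z)$ are bounded, take $\mathcal Z_0=\mathcal Z$. Then $\Gamma$ is bounded and (U) holds.

For a known stable Gaussian autoregression changing to another Gaussian autoregression, take $\mathcal Z_0$ to be a large ball. Foster's criterion gives $h(z)=O(1+|z|^2)$, and (U) again holds.

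## 5. The optimal rules

### 5.1 No hidden state: a scalar CUSUM

Let $\Theta$ be a singleton and assume (U). Then $w$ is a number. Write $\pi=y\lambda$, where $y\ge w$ and $\lambda$ is a probability measure on $U$, and put $p_\lambda=\int p_u\,\lambda(du)$. Equation (2) becomes
$$C(z,w)=\min_{y\ge w}G(z,y)-dw,$$
$$G(z,y)=1+(d-1)y+\min_{\lambda,\beta}\int J\big(\phi(z,x),\,yp_\lambda/q_\beta\big)\,q_\beta\,d\mu.$$

Only states with $\Gamma(z)<\infty$ are visited, almost surely. At such a state, the convex function $G(z,\cdot)$ has a minimizer $a(z)$. So $y=\max\{w,a(z)\}$ is a minimizing choice.

The function $C(z,\cdot)$ is finite, convex and lsc on $[0,\infty)$, hence continuous. By (4) it is strictly decreasing and has a unique zero $b(z)$, with
$$0<b(z)\le\Gamma(z).\tag{12}$$
The selection theorem makes all these choices Borel. Theorem 1 now gives the following two results.

**Corollary 1 (dependent data).** Let the conditional densities before and after the change be $q(x|z)$ and $p(x|z)$, and assume (U). Define $W_0=0$ and
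$$W_{t+1}=\max\{W_t,a(Z_t)\}\,\frac{p(X_{t+1}|Z_t)}{q(X_{t+1}|Z_t)}.$$
An optimal rule exists. Every optimal rule continues when $W_t<b(Z_t)$ and stops when $W_t>b(Z_t)$.

**Corollary 2 (uncertainty classes).** Let $\mathcal Q$ and $\mathcal P$ be convex, weakly compact sets of densities in $L^1(\mu)$, with those in $\mathcal Q$ positive. At each step, an adversary who sees the past picks a density from $\mathcal Q$ before the change and from $\mathcal P$ after it.

There are constants $a,B>0$ with the following property. For $y\ge1$, choose in a Borel way
$$(p_y,q_y)\in\operatorname*{argmin}_{p\in\mathcal P,\;q\in\mathcal Q}\int J(ay\,p/q)\,q\,d\mu.$$
Define $Y_0=0$ and
$$Y_{t+1}=y_t\,\frac{p_{y_t}(X_{t+1})}{q_{y_t}(X_{t+1})},\qquad y_t=\max\{Y_t,1\}.$$
An optimal rule exists, and every optimal rule continues when $Y_t<B$ and stops when $Y_t>B$. If every ratio $p/q$ has an atomless law, the unique optimal rule is $\inf\{t:Y_t\ge B\}$.

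*Proof.* Take $\Xi=\mathcal Q$ and $U=\mathcal P$. Since $L^1(\mu)$ is separable, these sets are weakly metrizable and their densities have jointly Borel versions. Mixtures stay in the classes, by convexity and compactness.

Lemma 3 gives $\Gamma<\infty$. We have $a>0$, since otherwise $\Gamma=G(0)=1+\Gamma$. Put $Y_t=W_t/a$ and $B=b/a$. ∎

The least favourable pair thus minimizes an $f$-divergence that depends on the current statistic. If one pair minimizes all $f$-divergences, the feedback disappears and we obtain the robust CUSUM of [5].

Corollary 2 also covers an anomaly that reacts to past readings and varies in size. For this, take $\mathcal P$ to be the convex hull of the densities of all allowed placements.

### 5.2 The heterogeneous moving-anomaly problem

In [1], $L$ independent sensors have normal densities $g_j$ and anomalous densities $f_j$. We assume $f_j\ll g_j$. After the change, the set of affected sensors follows an unknown deterministic path in a finite family $\mathcal E$ of nonempty sets. Put
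$$\ell_j(x)=\frac{f_j(x_j)}{g_j(x_j)},\qquad \ell_E=\prod_{j\in E}\ell_j.$$

Let $\mu$ be the pre-change law of one observation vector. Take $\Theta=\Theta_0=\mathcal E^{\mathbb N}$, let $H$ be the shift, and let $p_\theta=\ell_E$, where $E$ is the first letter of $\theta$. The spaces $\mathcal Z,\Xi,U$ are singletons.

Our WADD equals the worst-path delay of [1]. Indeed, a truncated delay depends on only finitely many letters of the path. So only countably many null sets arise, and letting Nature choose the path at time $\nu$ changes nothing.

For a measure $w$ on paths, let $w^E$ be the image under the shift of its restriction to paths beginning with $E$.

**Corollary 3.** Suppose each $\ell_j$ has an atomless law under $\mu$. For any $\gamma>1$, take $d=D(\gamma)$ and let $\alpha(w)$ be a Borel minimizer in
$$C(w)=\min_{\alpha}\Big\{1-|w|+(d-1)|\alpha|+\int J\Big(\sum_E\ell_E\,(w+\alpha)^E\Big)d\mu\Big\}.$$
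The problem of [1] has a unique solution. It computes
$$W_0=0,\qquad W_{t+1}=\sum_{E\in\mathcal E}\ell_E(X_{t+1})\,\big(W_t+\alpha(W_t)\big)^E,$$
and stops as soon as $C(W_t)\le0$.

*Proof.* The $\ell_j$ are positive almost surely, so Theorem 1(c) applies. It remains to exclude ties. Condition on $\mathcal F_t$.

If $\pi_t=0$, then $C_{t+1}=\Gamma>0$. Otherwise choose $E$ with $\pi_t^E\ne0$, and choose $j\in E$. Given the other sensors' readings, $W_{t+1}=w+\ell_jw'$ with $w'\ne0$. By (4), at most one value of $\ell_j$ gives $C_{t+1}=0$. ∎

The same proof applies to any closed set of paths that the shift maps into itself, such as the walks on a graph.

**Finite-dimensional approximation.** Suppose Nature must fix its positions $k$ steps ahead. This is our model with $\Theta=\mathcal E^k$ and $U=\mathcal E$, so the minimax rule $\tau_k$ has a finite-dimensional statistic. In the original problem, whenever $de^{-k/d}<1$,
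$$d\le\mathrm{WADD}(\tau_k)\le\frac{d}{1-de^{-k/d}}.$$

To prove this, take the rule of Corollary 3 and any fixed path. Put $R_i=E[\sum_{t\ge\nu+i}s_t\mid\mathcal F_\nu]$. Feasibility at time $\nu+i$ gives $R_i\le d(R_i-R_{i+1})$, so $R_k\le de^{-k/d}s_\nu$.

In the modified model, each block of $k$ positions is fixed when the block begins. So this rule spends mean time at most $d$ in a block and survives it with probability at most $de^{-k/d}$. Summing over blocks bounds the minimax delay of the modified model. That model allows all deterministic paths, and the claim follows.

### 5.3 The mixture CUSUM is not minimax

The rule of [1] uses fixed weights $\lambda$. With one anomalous sensor at a time, it is
$$\Lambda=\sum_j\lambda_j\ell_j,\qquad Y_{t+1}=\max\{Y_t,1\}\,\Lambda(X_{t+1}),\qquad T=\inf\{t:Y_t\ge e^h\},$$
where $Y_0=0$ and $h>0$.

**Proposition 1.** Let $g_j=N(0,1)$ and $f_j=N(m_j,1)$, where the $m_j>0$ are not all equal. For every weight vector $\lambda$, the thresholds $h>0$ for which $T$ is minimax form a discrete, possibly empty, set.

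*Proof.* Write $P_j$ for the law of one observation with the anomaly at sensor $j$. Let $P_\lambda=\sum_j\lambda_jP_j$, and let $P_\infty$ be the pre-change law.

*Step 1: if $T$ is minimax, its mean delay from time $0$ is the same along every path.*

Let $d=\mathrm{WADD}(T)$. By Theorem 1(c), $T$ is optimal for $d$. If $1<Y_\nu<e^h$, the remaining mean delay along any path is strictly smaller than it is from $Y_\nu\le1$. It is therefore smaller than $d$, and (11) forces $\alpha_\nu=0$ on $\{T>\nu,\ Y_\nu>1\}$.

Let $j_1,\dots,j_k$ lie in the support of $\lambda$. Suppose $\alpha_0$ gives no mass to the paths beginning with this word. Choose $\rho>1$ with $\rho^{k-1}<e^h<\rho^k$. With positive probability, for all $t\le k$,
$$|\lambda_{j_t}\ell_{j_t}(X_t)-\rho|<\epsilon\quad\text{and}\quad \ell_j(X_t)<\epsilon\ \text{ for }j\ne j_t.$$
For small $\epsilon$, on this event $T=k$ and $Y_1,\dots,Y_{k-1}>1$. Hence
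$$|W_k|=\int\prod_{t\le k}\ell_{S_t}(X_t)\,\alpha_0(dS)=O(\epsilon).$$
By (5), $C_k>0$, so an optimal rule cannot stop at $k$. This is a contradiction.

Thus $\alpha_0$ charges every such cylinder. By (11), it is concentrated on paths with mean delay $d$. The mean delay is continuous in the path, because $T$ has uniformly geometric tails. So every path in the support of $\lambda$ has mean delay $d$, and so does i.i.d. placement according to $\lambda$.

If some $\lambda_j$ were zero, $T$ would behave along the constant path $j$ as if there were no change. Since $dP_\lambda=\Lambda\,dP_\infty$, the variable $\Lambda$ is strictly stochastically smaller under $P_\infty$ than under $P_\lambda$. That path would then have mean delay greater than $d$. Hence all weights are positive, which we assume from now on.

*Step 2: the law of $\Lambda$ depends on the position.*

Let $i$ minimize $m_j$ and let $i'$ maximize it. Put
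$$\psi(x)=P_i(\log\Lambda<x)-P_\lambda(\log\Lambda<x).$$
Translating the observation by $t(1/m_1,\dots,1/m_L)$ adds $t$ to $\log\Lambda$. So, under each $P_j$, $\log\Lambda$ is a nondegenerate Gaussian variable plus an independent variable. Its distribution function is therefore entire, and so is $\psi$.

We have $P_\lambda(\Lambda\ge e^x)\ge e^xP_\infty(\Lambda\ge e^x)$, whereas
$$P_i(\Lambda\ge e^x)\le\tfrac12e^xP_\infty(\Lambda\ge e^x)+P_i(\ell_i>e^x/2).$$
As $x\to\infty$, the last term is $\exp(-(1+o(1))x^2/2m_i^2)$. This is negligible compared with
$$P_\infty(\Lambda\ge e^x)\ge P_\infty(\lambda_{i'}\ell_{i'}\ge e^x)=\exp\big(-(1+o(1))x^2/2m_{i'}^2\big).$$
So $\psi(x)>0$ for large $x$. In particular, $\psi(x)\sim cx^r$ as $x\to0$, for some $c\ne0$ and some integer $r\ge0$.

*Step 3: analyticity in the threshold.*

Let $v(x)$ be the mean remaining time under $P_\lambda$ from $\log Y=x$. It is nonincreasing, constant for $x\le0$, and zero for $x\ge h$. By Step 1, minimaxity requires
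$$\Delta(h):=E_iv(\log\Lambda)-E_\lambda v(\log\Lambda)=\int_{[0,h]}\psi\,d(-v)=0.$$

Let $F$ be the distribution function of $\log\Lambda$ under $P_\lambda$. Put $u(s)=v(hs)$ for $0\le s<1$, extended continuously to $s=1$. Then
$$u(s)=1+F(-hs)\,u(0)+h\int_0^1F'\big(h(s'-s)\big)\,u(s')\,ds'.$$
The linear operator on the right is entire in $h$. For real $h\ge0$, its norm on continuous functions is $F(h)<1$. So $u$ is real analytic in $h\ge0$, and so is
$$\Delta(h)=\psi(0)u(0)+h\int_0^1\psi'(hs)u(s)\,ds.$$

The measure $d(-v)$ has an atom of mass $u(1)\ge1$ at $h$. Its remaining mass $u(0)-u(1)$ tends to zero as $h\to0$. Hence $\Delta(h)=ch^r(u(1)+o(1))\ne0$ for small $h>0$. The zeros of $\Delta$ are therefore discrete. ∎

## 6. Finitely many alternatives

Let the data be i.i.d. with density $q$ before the change. After the change, they are i.i.d. with one of the distinct densities $p_1,\dots,p_N$, each different from $q$. This includes two-sided detection and an unknown fixed set of affected sensors. Put $\ell_i=p_i/q$, and assume $\int\ell_i^{1+\eta}q\,d\mu<\infty$ for some $\eta>0$.

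Theorem 1 gives the exact solution as a recursion in $\mathbb R_+^N$. We now show that a much simpler rule comes very close to it.

Let $D_i(\tau)$ be Lorden's delay under $p_i$. Let $\gamma_i(d)$ be the largest ARL subject only to $D_i\le d$. By Corollary 2, it is attained by an ordinary CUSUM $\tau_i(d)$, randomized at its threshold if necessary. Let $\Gamma(d_1,\dots,d_N)$ be the largest ARL subject to $D_i\le d_i$ for all $i$, and define $\bar\gamma$ by
$$\frac1{\bar\gamma}=\sum_{i=1}^N\frac1{\gamma_i(d_i)}.$$

**Theorem 2.** There are constants $c,\gamma_0>0$, depending only on the densities, such that whenever $\bar\gamma\ge\gamma_0$,
$$\bar\gamma\ \le\ \mathrm{ARL}\Big(\min_i\tau_i(d_i)\Big)\ \le\ \Gamma(d_1,\dots,d_N)\ \le\ \bar\gamma\,(1+\bar\gamma^{-c}).\tag{13}$$
Consequently, let $\gamma$ be large and let $\tau$ be any rule with $\mathrm{ARL}(\tau)\ge\gamma$ and finite delays. Then some minimum $T$ of $N$ ordinary CUSUMs has $\mathrm{ARL}(T)\ge\gamma$ and
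$$D_i(T)\le\big(1+(N/\gamma)^c\big)\,D_i(\tau)\qquad\text{for all }i.$$
In particular, parallel CUSUMs attain the minimax delay up to an additive $O(\gamma^{-c}\log\gamma)$.

*Proof.* All expectations are pre-change. Abbreviate $\gamma_i=\gamma_i(d_i)$ and $\tau_i=\tau_i(d_i)$.

*Lower bound.* This is the classical argument for two-sided charts [19]. Randomize the $\tau_i$ independently and let $T=\min_i\tau_i$. Its survival process is the product of theirs, so $D_i(T)\le d_i$.

Apply (10) to $\tau_i$ at the first alarm of the other charts. This gives $E(\tau_i-T)\le\gamma_iP(\tau_i>T)$, that is, $P(\tau_i=T)\le ET/\gamma_i$. Summing over $i$ gives $ET\ge\bar\gamma$.

*Upper bound.* Let $\tau$ satisfy all $N$ constraints. Then $E\tau\le\min_i\gamma_i\le N\bar\gamma$. Let $J^i,a_i,B_i,Y^i$ be the objects of Corollary 2 for the pair $(q,p_i)$, and put
$$\varphi_i=1-J^i(a_iY^i_\tau)/\gamma_i\in[0,1].$$
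Inequality (9) gives $E\tau/\gamma_i\le E\varphi_i$. Since $\sum_i\varphi_i\le\max_i\varphi_i+\sum_{i<j}\min\{\varphi_i,\varphi_j\}$,
$$\frac{E\tau}{\bar\gamma}\le1+\sum_{i<j}E\sqrt{\varphi_i\varphi_j}.\tag{14}$$
By (5) and (12),
$$\varphi_i\le d_ia_iY^i_\tau/\gamma_i\le d_iY^i_\tau/B_i.$$

We use two results of Lorden [2], with $I_i=D(p_i\|q)\in(0,\infty)$:

- A CUSUM with threshold $B\to\infty$ has ARL at least $B$ and delay at most $(1+o(1))\log B/I_i$.
- Any rule with ARL at least $\gamma\to\infty$ has delay at least $(1-o(1))\log\gamma/I_i$.

The CUSUM with threshold $2B_i$ stops no earlier than $\tau_i$, so its ARL is at least $\gamma_i$. Hence $B_i\ge\gamma_i^{1-o(1)}$. The CUSUM with threshold $2\gamma_i$ has ARL greater than $\gamma_i$, so its delay exceeds $d_i$. Hence $d_i=O(\log\gamma_i)$. Since $\gamma_i\ge\bar\gamma$,
$$\varphi_i\le\bar\gamma^{-1+o(1)}\,Y^i_\tau,\tag{15}$$
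uniformly in the budgets as $\bar\gamma\to\infty$.

It remains to show that two CUSUMs are rarely large together. Because $p_i\ne p_j$, we have $E(\ell_i\ell_j)^{1/2}<1$. By the moment assumption and dominated convergence, some $r\in(1/2,1)$ satisfies $E(\ell_i\ell_j)^r\le1$ for all $i\ne j$. Strict concavity gives $\kappa:=\max_iE\ell_i^r<1$.

Put $A^i_t=\max\{Y^i_t,1\}^r$, so that $A^i_{t+1}\le1+A^i_t\,\ell_i(X_{t+1})^r$. With $k=\kappa/(1-\kappa)$, define
$$V_t=A^i_tA^j_t+k(A^i_t+A^j_t).$$
Since $\kappa+k\kappa=k$,
$$E[V_{t+1}\mid\mathcal F_t]\le V_t+1+2k.$$
Optional stopping and Fatou's lemma give $EV_\tau\le(1+2k)(1+E\tau)=O(\bar\gamma)$. By Jensen's inequality,
$$E\sqrt{Y^i_\tau Y^j_\tau}\le(EV_\tau)^{1/(2r)}=O\big(\bar\gamma^{1/(2r)}\big).$$
Together with (14) and (15), this proves (13) for any $0<c<1-1/(2r)$.

*Delays.* We first show that $\gamma_i(\rho d)\ge\rho\,\gamma_i(d)$ for $\rho\ge1$. Run $\tau_i(d)$. At each alarm, stop with probability $1/\rho$, and otherwise start a fresh copy. The resulting rule has ARL $\rho\gamma_i(d)$ and delay at most $\rho d$.

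Given $\tau$, put $d_i=D_i(\tau)$. These exceed $1$ once $\gamma>\max_i\gamma_i(2)$. Each $\gamma_i$ is at least $\gamma$, so $\bar\gamma\ge\gamma/N$. Then (13) gives $\gamma\le\rho\bar\gamma$ with $\rho=1+(N/\gamma)^c$.

The rule $T=\min_i\tau_i(\rho d_i)$ has $D_i(T)\le\rho d_i$ and $\mathrm{ARL}(T)\ge\rho\bar\gamma\ge\gamma$, as required.

Finally, the lower bound in (13) and Lorden's estimates give $D(\gamma)=O(\log\gamma)$. Taking $\tau$ to be minimax proves the last assertion. ∎
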